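# A short proof of Cotti's theorems on master functions of Fano varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cotti expressed the solutions of the quantum differential equations of toric Fano varieties, Fano complete intersections and Fano projective bundles through Mittag–Leffler functions and Borel–Laplace transforms. His proof uses the toric mirror theorem, the quantum Lefschetz theorem, Brown's theorem on toric fibrations, and a calculus of generalized power series. We prove all three results without these tools. One localization gives a difference equation. The equation makes a certain rational function periodic, hence constant. Euler's and Hankel's integrals then finish the proof. We also correct three points in the original statements.

## 1. The theorem

Varieties are smooth, complex and projective. Cohomology is even cohomology with complex coefficients, graded by complex degree. Curve classes are taken modulo torsion.

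Let $W$ be Fano of dimension $n$, and let $\delta\in H^2(W)$. Let $\mathcal U$ be quantum multiplication by $c_1=c_1(W)$ at $\delta$, and let $\mu$ act in degree $p$ by $p-n/2$. The space $\mathcal S_\delta(W)$ of *master functions* consists of the functions $z^{-n/2}\int_W\varsigma(z)$ on the universal cover of $\mathbb C^*$, where
$$\varsigma'=(\mathcal U+\mu/z)\,\varsigma .$$

**Toric data.** Suppose $W$ is toric, with toric divisor classes $u_j=\sum_a m_j^a p_a$ in a nef integral basis $p_1,\dots,p_r$. Identify a curve class $\beta$ with $(p_a\cdot\beta)_a\in\mathbb Z^r$. Put $m_j(x)=\sum_a m_j^ax_a$ and $m=\sum_jm_j$, and define
$$\mathcal E_{\mathsf M}(x,z)=\sum_{d\in\Lambda}\frac{z^{m(d+x)}}{\prod_j\Gamma(1+m_j(d+x))},\qquad \mathcal E_{\mathsf M,\alpha}=\partial_x^\alpha\mathcal E_{\mathsf M}\big|_{x=0}.$$
If all row sums $\sum_jm_j^a$ are positive, we take $\Lambda=\mathbb N^r$, which is Cotti's definition. Otherwise his definition does not apply, and we take $\Lambda$ to be the set of effective classes. We also put
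$$\mathcal E(x,w)=\sum_{\nu\ge0}\frac{w^{\nu+x}}{\Gamma(1+\nu+x)},\qquad \mathcal E_k=\partial_x^k\mathcal E\big|_{x=0}.$$

**Bundle data.** Let $X=X_1\times\dots\times X_h$, where $\det TX_j=L_j^{\ell_j}$ with $L_j$ ample. For $1\le i\le s$ let $\mathcal L_i=\boxtimes_jL_j^{d_{ij}}$, where
$$d_{ij}\ge1,\qquad a_j:=\ell_j-\sum_id_{ij}>0 .$$
Let $\iota:Y\to X$ be the smooth zero locus of a regular section of $\bigoplus\mathcal L_i$. Let $\pi:P\to X$ be the bundle of lines in $\mathcal O\oplus\bigoplus\mathcal L_i^{-1}$. Both $Y$ and $P$ are Fano.

Fix $\delta=\sum\delta_j$ with $\delta_j\in H^2(X_j)$, and put
$$y_j=\Big(z^{a_j}\prod_i\zeta_i^{d_{ij}}\Big)^{1/\ell_j},\qquad w=\frac{z^{s+1}}{\zeta_1\cdots\zeta_s}.$$
For $\Phi=(\Phi_1,\dots,\Phi_h)$, Cotti's transforms are
$$\mathscr L[\Phi]=\int_{(0,\infty)^s}\prod_j\Phi_j(y_j)\prod_ie^{-\zeta_i}d\zeta_i,\qquad
\mathscr B[\Phi;f]=\int_{\mathfrak H^s}f(w)\prod_j\Phi_j(y_j)\prod_i\frac{e^{\zeta_i}d\zeta_i}{2\pi\sqrt{-1}\,\zeta_i},$$
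where $\mathfrak H$ is a Hankel contour around the negative real axis.

**Theorem 1.** *In (B) and (C), let $\Phi_j$ range over $\mathcal S_{\delta_j}(X_j)$. All series and integrals below converge.*

**(A)** *If $W$ is toric Fano, then $\mathcal S_0(W)$ has a basis of $\mathbb Z$-linear combinations of the $\mathcal E_{\mathsf M,\alpha}$ with $|\alpha|\le\dim W$. The quantum period of $W$ is $\mathcal E_{\mathsf M,0}$.*

**(B)** *The space $\mathcal S_{\iota^*\delta}(Y)$ lies in the span of the functions $e^{-c_\delta z}\mathscr L[\Phi]$. Here $c_\delta=\sum_\beta c_\beta e^{\delta\cdot\beta}$ is a finite sum with $c_\beta\in\mathbb Q$, and it vanishes unless some $a_j=1$.*

**(C)** *The space $\mathcal S_{\pi^*\delta}(P)$ lies in the span of the functions $\mathscr B[\Phi;\mathcal E_k]$ with $0\le k\le\dim X+s$.*

These are the three main results of [C3] (Theorems 4.13, 5.4 and 5.6), with three corrections:

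- [C3] has the range $k\le\dim X+1$. This agrees with ours for $s=1$, but can fail for $s=2$.
- [C3] asserts $c_\delta\in\mathbb Q$. This holds at $\delta=0$, but not for all $\delta$.
- [C3] asserts that the row sums are always positive. For some $W$, no nef basis has this property.

Section 6 gives a counterexample to each of these three assertions.

### Previous proofs

Cotti proved (B) for $h=1$ or $s=1$ in [C1], and (C) for $s=1$ in [C2]. The only general proof I know is in [C3]. It quotes three hypergeometric formulas, from Givental's toric mirror theorem [G], the quantum Lefschetz theorem [L, CG], and the Elezi–Brown theorem [E, Br]. It then constructs formal transforms on algebras of Ribenboim series and compares them with the analytic transforms.

The quoted theorems carry most of the difficulty. Lee [L] uses MacPherson's graph construction on boundary strata, and Coates–Givental [CG] use quantum Riemann–Roch. Brown [Br], and later Iritani–Koto [IK], use quantum Riemann–Roch and Givental's Lagrangian cone. For the toric formula, Iritani [I] gave a shorter proof using shift operators.

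### What is new

The contribution is the proof. Sections 2 and 3 deduce Theorem 1 directly from the three formulas. They also justify the termwise integration, which [C3] treats conditionally. Sections 4 and 5 prove the three formulas by one argument.

The localization in Section 4 is the shift-operator computation of Okounkov–Pandharipande and Braverman–Maulik–Okounkov, in the form of [I, Theorem 3.14], with an Euler class inserted. We prove it here. Its application to toric varieties is Iritani's idea.

The step I believe to be new is its use for $Y$ and $P$. The equivariant $J$-function divided by the expected Gamma factors is rational and periodic in the equivariant parameters. It therefore equals its value at infinity, which is the $J$-function of $X$. No quantum Riemann–Roch, Lagrangian cone or Birkhoff factorization is needed.

From Gromov–Witten theory we use only the string, divisor and topological recursion relations [CK], virtual localization [GP], the product formula [Be], and functoriality of virtual classes [KKP].

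## 2. The $J$-function

Let a torus $T$, with equivariant parameters $\lambda$, act on $W$. Let $E$ be an equivariant sum of nef line bundles such that $c_1(W)-c_1(E)$ is ample. Both $T$ and $E$ may be trivial.

On $\overline M_{0,2}(W,\beta)$, let $E_\beta$ be the bundle with fibre $H^0(C,f^*E(-x_1))$. It has rank $c_1(E)\cdot\beta$. Using equivariant Euler classes and virtual push-forwards, define
$$S(\alpha)=\alpha+\sum_{\beta\ne0}q^\beta\,\mathrm{ev}_{1*}\frac{e(E_\beta)\,\mathrm{ev}_2^*\alpha}{\hbar-\psi_1},\qquad J=S(1)=\sum_\beta J_\beta q^\beta .$$
Give $\lambda$ and $\hbar$ degree one, and give $q^\beta$ degree $(c_1(W)-c_1(E))\cdot\beta$. Then $S$ is homogeneous of degree zero. The string and divisor equations give
$$J_\beta=O(\hbar^{-2})\quad(\beta\neq0),\qquad S(u)=\sum_\beta(u+\hbar\,u\cdot\beta)J_\beta q^\beta\quad(u\in H^2_T(W)).\tag{1}$$

Now take $T$ trivial, $E=0$ and $\hbar=1$. In this case write $J^W_\beta$ for $J_\beta$, and write $\mathbf S(z)$ for $S$ evaluated at $q^\beta=e^{\delta\cdot\beta}z^{c_1\cdot\beta}$. The divisor equation and topological recursion give the usual differential equation
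$$z\mathbf S'+c_1\mathbf S=\mathbf S\circ(z\cdot z^{-\mu}\,\mathcal U z^{\mu}).\tag{2}$$
The operator in parentheses is a polynomial in $z$ with constant term $c_1\cup$. Put
$$\mathbb J_W(z)=z^{c_1}\mathbf S(z)1=\sum_\beta e^{\delta\cdot\beta}J^W_\beta\, z^{c_1+c_1\cdot\beta}.$$
The quantum period is the $H^0$-component of $\mathbb J_W$ at $\delta=0$.

**Lemma 2.** *The components of $\mathbb J_W$ span $\mathcal S_\delta(W)$. If $\mathbf S(z)1=\sum g_mz^m$, then $\sum\|g_m\|t^m\le Ke^{Kt}$ for some $K$ and all $t\geq0$.*

*Proof.* Equation (2) has a simple pole at $0$ and no other finite singularity. So its formal solution $\mathbf S$ is entire.

The invertible operator $Z=z^{c_1}\mathbf Sz^{-\mu}$ satisfies $Z'=Z(\mathcal U-\mu/z)$. For the Poincaré pairing, $\mathcal U$ is symmetric and $\mu$ is skew. Hence the solutions $\varsigma$ are the vectors $Z^*\alpha$ with $\alpha$ constant. The first claim follows from
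$$\int_WZ^*\alpha=(\alpha,Z1)=z^{n/2}(\alpha,\mathbb J_W).$$
Grönwall's inequality along rays gives $\|Z\|\le Ke^{K|z|}$ for $|z|\ge1$ and $|\arg z|\le\pi$. So $\mathbf S$ has exponential type. Cauchy's estimate on $|z|=2t$ gives the second claim. ∎

We need two standard facts. The first is
$$J^X_{(b_1,\dots,b_h)}=\prod_jJ^{X_j}_{b_j}.\tag{3}$$
Indeed, by the product formula [Be], the operator $\mathcal U$ of $X$ acts on $\bigotimes H^*(X_j)$ as the sum of the operators of the factors. Equation (2) determines $\mathbf S$ from $\mathbf S(0)=1$, because $m+\operatorname{ad}c_1$ is invertible for $m>0$.

For the second, take $W=X$ and $E=\bigoplus\mathcal L_i$. By [KKP], the virtual class of maps to $Y$ is the refined Euler class of the bundle $H^0(C,f^*E)$, applied to the virtual class of maps to $X$. This bundle is an extension of $\mathrm{ev}_1^*E$ by $E_\beta$. Functoriality of Gysin maps therefore gives
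$$\sum_{\iota_*\beta'=\beta}J^Y_{\beta'}=\iota^*J_\beta\big|_{\lambda=0,\ \hbar=1};\tag{4}$$
see [Co, Proposition 2.1]. This identity only compares virtual classes. We compute its right side in Section 5.

## 3. Proof of Theorem 1 from three formulas

For $d\in\mathbb Z$ put
$$[x]_d=\frac{\prod_{a\le d}(x+a\hbar)}{\prod_{a\le0}(x+a\hbar)},\qquad\text{so that}\qquad [x]_{d+d'}=[x]_d\,[x+d\hbar]_{d'} .\tag{5}$$
In this section $\hbar=1$. Then $1/[x]_d=\Gamma(1+x)/\Gamma(1+x+d)$, which makes sense for nilpotent $x$.

Put $\eta_i=c_1(\mathcal L_i)$ and $\kappa=\sum a_jc_1(L_j)$, so that $c_1(Y)=\iota^*\kappa$. On $P$ we omit $\pi^*$ from the notation. The coordinate hyperplanes of $P$ have classes $u_0=\xi=c_1(\mathcal O_P(1))$ and $u_i=\xi-\eta_i$. The class $\xi$ is nef, and $c_1(P)=\kappa+(s+1)\xi$.

**Proposition 3.**

*(a) If $W$ is toric Fano, then $J^W_\beta=\prod_j1/[u_j]_{u_j\cdot\beta}$ for all $\beta\in H_2(W,\mathbb Z)$.*

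*(b) There is a finite sum $c(q)=\sum c_\beta q^\beta$, over effective $\beta$ with $\kappa\cdot\beta=1$ and with $c_\beta\in\mathbb Q$, such that*
$$e^{c(q)}\sum_{\beta'}J^Y_{\beta'}q^{\iota_*\beta'}=\iota^*\sum_\beta J^X_\beta\prod_i[\eta_i]_{\eta_i\cdot\beta}\;q^\beta .$$

*(c) For all $\beta\in H_2(P,\mathbb Z)$, we have $J^P_\beta=J^X_{\pi_*\beta}\prod_{j=0}^s1/[u_j]_{u_j\cdot\beta}$.*

We prove this in Section 5. First we deduce the theorem. The letter $K$ denotes constants.

**Proof of (A).** The set $\Lambda$ lies in a closed cone on which $m$ is positive away from $0$. So $|d|\le Km(d)$ on $\Lambda$. For bounded $x$ and $a\in\mathbb Z$, the number $|1/\Gamma(1+a+x)|$ is at most $K^{1+a}/a!$ if $a\ge0$, and at most $K^{1+|a|}|a|!$ if $a<0$. By the multinomial theorem, the $d$-th coefficient of $\mathcal E_{\mathsf M}$ is then at most $K^{1+m(d)}/m(d)!$. So the series converges locally uniformly.

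The set $\Lambda$ contains every effective class, so (a) gives
$$\mathbb J_W(z)=\prod_j\Gamma(1+u_j)\cdot\sum_{|\alpha|\le\dim W}\frac{p^\alpha}{\alpha!}\,\mathcal E_{\mathsf M,\alpha}(z).$$
The $H^0$-component is $\mathcal E_{\mathsf M,0}$. The Gamma factor is invertible, so by Lemma 2 the components of the last sum span $\mathcal S_0(W)$. In a rational basis these components are $\mathbb Q$-combinations of the $\mathcal E_{\mathsf M,\alpha}$. Choose a basis among them and clear denominators.

**Proof of (B) and (C).** Take $\Phi_j=\mathbb J_{X_j}$ in the transforms. By (3),
$$\prod_j\mathbb J_{X_j}(y_j)=\sum_be^{\delta\cdot b}J^X_b\,z^{\kappa+\kappa\cdot b}\prod_i\zeta_i^{\eta_i+\eta_i\cdot b}.$$
Group the terms by powers of the $y_j$. By Lemma 2, the sum of their norms is at most
$$K\prod_i(1+|\log\zeta_i|)^K\exp(K|\zeta_i|^\theta),\qquad\theta=\max_j(1-a_j/\ell_j)<1,$$
locally uniformly in $z$. On $\mathfrak H^s$ the variable $w$ is bounded, and $\mathcal E_k(w)$ is a polynomial in $\log w$ with entire coefficients. So both transforms converge, and they may be computed termwise.

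Use the integrals of Euler and Hankel,
$$\int_0^\infty\zeta^xe^{-\zeta}d\zeta=\Gamma(1+x),\qquad\int_{\mathfrak H}\zeta^{-x}\frac{e^\zeta d\zeta}{2\pi\sqrt{-1}\,\zeta}=\frac1{\Gamma(1+x)} .$$
Differentiation in $x$ shows that they remain valid when a nilpotent is added to $x$. In $\mathscr B$, the pair $(b,\nu)$ corresponds to the class $\beta$ with $\pi_*\beta=b$ and $\xi\cdot\beta=\nu$. Every effective class has $\nu\ge0$. So (b) and (c) give
$$\iota^*\mathscr L[\mathbb J_{X_1},\dots,\mathbb J_{X_h}]=e^{c_\delta z}\prod_{i=1}^s\Gamma(1+\iota^*\eta_i)\cdot\mathbb J_Y,$$
$$\sum_{k=0}^{\dim P}\frac{\xi^k}{k!}\,\mathscr B[\mathbb J_{X_1},\dots,\mathbb J_{X_h};\mathcal E_k]=\prod_{j=0}^s\Gamma(1+u_j)^{-1}\cdot\mathbb J_P .$$
The Gamma factors are invertible constants. Taking components and applying Lemma 2 gives both inclusions. Finally, an effective class with $\kappa\cdot\beta=1$ exists only if some $a_j=1$. ∎

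## 4. A difference equation

Return to the general $W$, $T$, $E$ and $\hbar$ of Section 2. Let $F$ range over the components of $W^T$. By localization, $S$ acts on series in $q$ with coefficients in $\bigoplus_FH^*(F)\otimes\mathbb C(\lambda,\hbar)$.

Let $k:\mathbb C^*\to T$ be a cocharacter. Glue two copies of $W\times\mathbb C$ by $(x,y)\sim(k(y)x,1/y)$. This gives a projective variety $\widehat W$ fibred over $\mathbb P^1$. The same gluing turns $E$ into a bundle $\widehat E$, which we assume is a sum of nef line bundles.

The points of $F$ give constant sections of $\widehat W$, of a class $\sigma_F$. Choose one of these classes and call it $\sigma$. Then $\sigma_F-\sigma\in H_2(W,\mathbb Z)$. Define an operator $\mathsf D$ by
$$(\mathsf Dg)|_F=q^{\sigma_F-\sigma}\,\frac{\prod_v[v]_{-k(v)}}{\prod_u[u]_{-k(u)}}\;g|_F(\lambda-\hbar k).\tag{6}$$
Here $v$ and $u$ run over the equivariant Chern roots of $E|_F$ and of the normal bundle $N_F$. The integers $k(v)$ and $k(u)$ are their weights under $k$.

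**Lemma 4.** *Suppose that $\mathsf D$ is homogeneous of degree one, and that each $\sigma_F-\sigma$ is zero or has positive degree. Let $\omega$ be the $q^0$-coefficient of $\mathsf D1$. Then*
$$\mathsf DJ=S(\omega)+c(q)J,$$
*where $c(q)$ is a finite $\mathbb Q$-combination of monomials $q^\beta$ of degree one.*

*Proof.* Let $t\in\mathbb C^*$, with equivariant parameter $\hbar$, act on the first chart by $y\mapsto t^{-1}y$. The tangent weights of $\mathbb P^1$ at $0$ and $\infty$ are $-\hbar$ and $\hbar$. The group $T\times\mathbb C^*$ acts on the fibres $W_0$ and $W_\infty$ through $T$, with parameters $\lambda$ and $\lambda-\hbar k$ respectively.

Consider two-pointed genus-zero stable maps to $\widehat W$ that have degree one over $\mathbb P^1$ and send $x_1$ to $W_0$ and $x_2$ to $W_\infty$. Their virtual class is defined by Gysin pullback to $(0,\infty)\in\mathbb P^1\times\mathbb P^1$. For $\alpha\in H_T^*(W)$, viewed as a class on $W_\infty$, put
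$$\Sigma(\alpha)=\sum_{\hat\beta}q^{\hat\beta-\sigma}\,\mathrm{ev}_{1*}\Big(e\big(H^0(C,f^*\widehat E(-x_1))\big)\,\mathrm{ev}_2^*\alpha\Big).$$
The push-forwards are proper, so the coefficients of $\Sigma(\alpha)$ lie in $H^*_T(W)[\hbar]$.

Define $S^-$ as we defined $S$, with $\hbar-\psi_1$ replaced by $-\hbar-\psi_2$. We claim that
$$\Sigma=S^-\,\mathsf D\,S.\tag{7}$$
We use virtual localization [GP]: the virtual class is the sum, over the fixed loci, of their virtual classes divided by the Euler classes of their virtual normal bundles.

A fixed map has three parts. One is a constant section through a point of some $F$. The others are $T$-fixed tails $(C_0,x_1,n_0)$ in $W_0$ and $(C_\infty,n_\infty,x_2)$ in $W_\infty$, attached at the nodes $n_0$ and $n_\infty$. A tail may reduce to a point; this case gives the identity term of $S^-$ or $S$.

The fixed loci, with their virtual classes, are thus fibre products over $F$ of fixed loci in the spaces $\overline M_{0,2}(W,\beta)$. For any bundle $V$ on the curve $C$, the normalization sequence gives, in $K$-theory,
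$$R\Gamma(C,V)=R\Gamma(C_0,V)+R\Gamma(\mathbb P^1,V(-n_0))+R\Gamma(C_\infty,V(-n_\infty)).$$
Apply this to the pullback of the vertical tangent bundle. Apply it also to $f^*\widehat E$, and remove the fibre at $x_1$ from the first term. The horizontal tangent bundle contributes $H^0(T_{\mathbb P^1}(-0-\infty))$, which cancels the automorphisms of the section. The remaining factors fall into three groups.

1. **The tail at $\infty$.** Smoothing $n_\infty$ has Euler class $\hbar-\psi$. Together with the third terms, this gives the localization formula for $S(\alpha)|_F$, evaluated at $\lambda-\hbar k$. The twist by $-n_\infty$ supplies the factor $e(N_F)$ that arises in restricting to $F$.

2. **The section.** A line with class $u$ extends to a line bundle of degree $-k(u)$ on $\mathbb P^1$. After twisting by $-n_0$, its $H^0$ has basis $y^a$ for $0<a\le-k(u)$, and its $H^1$ has basis $y^a$ for $-k(u)<a\le0$. The vector $y^a$ has class $u+a\hbar$, so $R\Gamma$ has Euler class $[u]_{-k(u)}$. Hence the second terms give the fraction in (6).

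3. **The tail at $0$.** Smoothing $n_0$ has Euler class $-\hbar-\psi$. Together with the first terms, and summed over $F$, this gives the localization formula for $S^-$. It is applied to the class whose restrictions were computed in 1 and 2.

This proves (7).

For $k=0$ we have $\mathsf D=1$. Then $S^-S(\alpha)$ is polynomial in $\hbar$, and it also equals $\alpha+O(\hbar^{-1})$. Hence $S^-=S^{-1}$.

For the given $k$, it follows that $S^{-1}\mathsf DJ=\Sigma(1)$ has polynomial coefficients. It is homogeneous of degree one, and it involves only $q^0$ and monomials of positive degree. So it equals $\omega+c(q)$. The coefficients of $c$ are rational because the virtual classes are. ∎

## 5. Proof of Proposition 3

We use twice that a rational function invariant under all unit translations $\mathbf e_i$ is constant.

### Part (b)

Let $T=(\mathbb C^*)^s$ act trivially on $W=X$ and scale the summands of $E=\bigoplus\mathcal L_i$. Put $v_i=\eta_i+\lambda_i$ and $\beta_i=\eta_i\cdot\beta$.

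Apply Lemma 4 with $k=-\mathbf e_i$. Then $\widehat W=X\times\mathbb P^1$, and $\widehat E$ is the pullback of $E$ with its $i$-th summand twisted by $\mathcal O(1)$. We have $\mathsf Dg=(v_i+\hbar)\,g(v+\hbar\mathbf e_i)$ and $\omega=v_i+\hbar$. Setting $\hbar=1$ and using (1), we get
$$(v_i+1)\,J(v+\mathbf e_i)=\big(v_i+1+\partial_i+c_i(q)\big)J(v),\qquad\partial_iq^\beta:=\beta_iq^\beta.\tag{8}$$

Expanding $e(E_\beta)$ in $\lambda$ shows that $J_\beta\in H^*(X)[v]$ has degree at most $\beta_i$ in each $v_i$. It also shows that the coefficient of $\prod_iv_i^{\beta_i}$ is $J^X_\beta$.

Let $g(q)=1+\cdots$ be the $H^0$-component of $J$ at $v=(-1,\dots,-1)$. At this point the left side of (8) vanishes. So $c:=-\log g$ satisfies $\partial_ic=c_i$ for every $i$. Since $\beta_i>0$ on nonzero effective classes, $c$ has the form stated in (b).

For $\widetilde J=e^{c}J$, equation (8) becomes
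$$(v_i+1)\,\widetilde J_\beta(v+\mathbf e_i)=(v_i+1+\beta_i)\,\widetilde J_\beta(v).$$
The polynomial $\prod_i[v_i]_{\beta_i}$ satisfies the same equations. So $\widetilde J_\beta/\prod_i[v_i]_{\beta_i}$ is rational and periodic, hence constant.

The constant is the coefficient of $\prod_iv_i^{\beta_i}$ in $\widetilde J_\beta$. This is $J^X_\beta$, because $\widetilde J_\beta-J_\beta$ has lower degree in $v$. Set $\lambda=0$ and apply (4). ∎

### Parts (a) and (c)

Let $\pi:W\to B$ be either a toric Fano variety over a point, or $P\to X$. Take $E=0$. Let $T$ be the dense torus in the first case, and the torus scaling the summands $\mathcal L_i^{-1}$ in the second.

Let $D_j$ be the toric divisors or the coordinate hyperplanes. From now on $u_j$ denotes the equivariant class of $D_j$, and $\beta_j=u_j\cdot\beta$.

Each fixed component is an intersection $F=\bigcap_{j\in I}D_j$, and it maps isomorphically to $B$. For $j\notin I$ we have $u_j|_F=0$. The classes $u_j|_F$ with $j\in I$ are the Chern roots of $N_F$, and their weights form a basis of the characters of $T$. We use them as variables in place of $\lambda$. Thus $J_\beta|_F$ is an $H^*(B)$-valued rational function of $(u_j)_{j\in I}$ and $\hbar$.

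**Step 1: the equation.** Fix $i$. Let $k$ be the cocharacter that fixes $D_i$ pointwise and has weight one on its normal bundle. Let $\sigma$ be the class of the constant sections through $D_i$. Put $k_j=k(u_j|_F)$ and $\gamma_i=\sigma_F-\sigma$.

The class $\gamma_i$ lies in a fibre of $\pi$. The degree computation in item 2 of Lemma 4, applied to $\mathcal O(D_j)$, gives
$$u_j\cdot\gamma_i=\delta_{ij}-k_j.\tag{9}$$
If $i\in I$, then $\gamma_i=0$ and $k_j=\delta_{ij}$. The $\gamma_i$ with $i\notin I$ form the basis of fibre classes dual to $(u_j)_{j\notin I}$. They have positive degree, because an ample class on the toric fibre is a positive combination of these $u_j$.

By (9), $\mathsf D$ has degree $\sum_ju_j\cdot\gamma_i+\sum_jk_j=1$. The class $\omega$ restricts to $u_i$ if $i\in I$, and to $0$ otherwise, so $\omega=u_i$. Lemma 4 and (1) now give, on $F$ and for every $\beta$,
$$\frac{J_{\beta-\gamma_i}(u-\hbar k)}{\prod_{j\in I}[u_j]_{-k_j}}=(u_i+\hbar\beta_i)J_\beta(u)+\sum_{\beta'}c_{\beta'}J_{\beta-\beta'}(u).\tag{10}$$

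**Step 2: $c=0$.** Take $\beta$ of degree one, choose $F$ with $i\notin I$, and let $\hbar\to\infty$. By (1), the right side of (10) tends to $c_\beta$.

The left side is zero unless $\beta=\gamma_i$. In that case it equals $1/\prod[u_j]_{-k_j}$, and $\sum k_j=0$. Since $k\ne0$, some $k_j$ is positive. The fraction has equally many linear factors above and below. Every factor below involves $\hbar$, while the factor $u_j$ above does not. So the left side tends to zero, and $c_\beta=0$.

**Step 3: solving the equation.** Set $\hbar=1$ and define
$$R_\beta=J_\beta|_F\prod_{j\in I}[u_j]_{\beta_j}.$$
Multiply (10) by $\prod_{j\in I}[u_j]_{\beta_j-\delta_{ij}}$. By (5) and (9), the result is
$$R_\beta(u-\mathbf e_i)=R_\beta(u)\quad(i\in I),\qquad R_{\beta-\gamma_i}(u-k)=\beta_iR_\beta(u)\quad(i\notin I).$$
The first equations show that each $R_\beta$ is constant. The second equations are then the recursion for $1/\beta_i!$, with the value zero at negative integers. Therefore
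$$J_\beta|_F=\rho_{F,b}\prod_{\text{all }j}\frac1{[u_j]_{\beta_j}}\bigg|_F,\qquad b=\pi_*\beta.\tag{11}$$
Here $\rho_{F,b}\in H^*(B)$ is the value of $R$ on the lift of $b$ to $F\cong B$.

Restriction to the fixed locus is injective. So it remains to prove that $\rho_{F,b}=J^B_b$ for all $F$; we can then set $\lambda=0$. For $b=0$ both sides are $1$. This proves (a).

**Step 4: the constant for $P$.** We have
$$H^*_T(P)=H^*(X)[u_0,\dots,u_s]/(u_0\cdots u_s),$$
and restriction to $F$ sets one variable to zero. Expand $J_\beta$ as a power series in the $u_j$, for a class $\beta$ over $b$ with all $\beta_j\ge0$. By (11), its constant term is $\rho_{F,b}/\prod_j\beta_j!$. Hence $\rho_{F,b}$ does not depend on $F$.

Take $F=\mathbb P(\mathcal O)=D_1\cap\dots\cap D_s$, and let $\beta$ be the lift of $b\ne0$ to $F$. Then $\xi\cdot\beta=0$. Since $\xi$ is nef, every nonconstant component of a stable map of class $\beta$ has $\xi$-degree zero. Such a component is not contained in a fibre. It therefore has negative intersection with $D_1,\dots,D_s$, and so lies in $F$.

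The fixed locus is thus $\overline M_{0,2}(X,b)$, and localization gives
$$J_\beta|_F=\mathrm{ev}_{1*}\frac1{(1-\psi_1)\prod_{i=1}^se\big(R\Gamma(C,f^*\mathcal L_i^{-1}(-x_1))\big)} .$$
The $i$-th complex has rank $\beta_i$ and weight $\lambda_i$. So its Euler class has the form $\lambda_i^{\beta_i}(1+O(1/\lambda_i))$, as does $[u_i]_{\beta_i}$. Letting all $\lambda_i\to\infty$ shows that the constant $R_\beta$ equals $J^X_b$.

This proves (c), and completes the proof of Theorem 1. ∎

## 6. Why the corrections are needed

This section is not used in the proof.

**The range of $k$.** Take $X=\mathbb P^2$ with hyperplane class $H$, and take $s=2$, $\mathcal L_1=\mathcal L_2=\mathcal O(1)$ and $\delta=0$. Consider
$$\Psi=\sum_{k\le4}\frac{\xi^k}{k!}\mathscr B[\mathbb J_X;\mathcal E_k],\qquad\text{with values in }\ \mathcal R=\mathbb C[H,\xi]/(H^3,\xi^5).$$
By the computation in Section 3, $\Psi$ is a constant unit times $z^{H+3\xi}\sum_nI_nz^n$, where
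$$I_n=\sum_{\substack{b,\nu\ge0\\ b+3\nu=n}}\frac1{[H]_b^3\,[\xi]_\nu\,[\xi-H]_{\nu-b}^2}.$$
Modulo $H+3\xi$ we have $I_0=1$, $I_3=1+3H+O(H^2)$ and $I_1=\frac{16}9H^2$. By Nakayama's lemma, the elements $(H+3\xi)^mI_n$ span $\mathcal R$. Up to the unit and nonzero scalars, they are the coefficients of $z^n\log^mz$ in $\Psi$. So the fifteen components of $\Psi$ are linearly independent functions.

The master function $\int_P\Psi$ involves the $\xi^4$-component, since $\int_P\xi^4=3$. It is therefore not in the span of the transforms with $k\le3=\dim X+1$.

**Rationality of $c_\delta$.** Let $Y$ be a conic in $\mathbb P^2$, and let $\delta=tH$. The transforms $\mathscr L[\Phi]$ are the linear combinations of components of
$$z^H\sum_be^{tb}z^b\,[2H]_{2b}/[H]_b^3 .$$
Those without logarithms are the multiples of the $H^0$-component $1+2e^tz+\cdots$. The curve $Y\cong\mathbb P^1$ has a master function $1+O(z^2)$ without logarithms. This forces $c_\delta=2e^t$, which need not be rational.

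**Positive row sums.** The toric del Pezzo surface of degree six has Picard rank four. Every nonzero nef integral class $p$ on it has $c_1\cdot p\ge2$, because the nonnegative integers $u_j\cdot p$ form a linear relation among the rays. A nef basis with positive row sums would give $6=c_1^2\ge8$. So this surface needs the second choice of $\Lambda$ in Section 1.
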